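\documentclass{amsart}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\N}{\mathcal N}

\begin{document}

\title[Sequential groups with countable $\cs^*$-character]{A short proof of
the structure theorem for sequential groups with countable $\cs^*$-character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Banakh and Zdomskyy that a
sequential topological group with countable $\cs^*$-character is
metrizable or has an open subgroup which is the inductive limit of a
sequence of metrizable compacta. We show directly that in the
non-metrizable case all sufficiently small members of a countable closed
$\cs^*$-network at the unit are compact and metrizable. The proof needs no
sequence trees, $\alpha_i$-properties or embeddings of test spaces.
\end{abstract}

\maketitle

\section*{Introduction}

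This paper contains a short proof of the principal result of \cite{BZ}. We
begin with the notions needed to state it. As in \cite{BZ}, topological
groups are assumed to be $T_1$, and hence are regular. The unit of a group
is denoted by $e$.

A family $\N$ of subsets of a space $X$ is a {\em $\cs^*$-network} at a
point $x$ if, whenever $x_n\to x$ and $U$ is a neighborhood of $x$, some
$N\in\N$ with $N\subset U$ contains $x_n$ for infinitely many $n$. If there
is a countable such family at every point, then $X$ has {\em countable
$\cs^*$-character}. A set is a {\em sequential barrier} at $x$ if every
sequence converging to $x$ eventually lies in it. The space $X$ is {\em
sequential} if every non-closed set $A\subset X$ contains a sequence
converging to a point outside $A$.

The topology of $X$ is {\em inductive} with respect to a cover $\mathcal C$
if a set $O\subset X$ is open as soon as $O\cap C$ is open in $C$ for all
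$C\in\mathcal C$. If this holds for a countable cover by closed metrizable
(resp. compact metrizable) subspaces, then $X$ is an {\em $\mathcal
M_\omega$-space} (resp. an {\em $\mathcal{MK}_\omega$-space}).

\begin{theo}[Banakh, Zdomskyy]\label{main}
Let $G$ be a sequential topological group with countable $\cs^*$-character.
Then $G$ is an $\mathcal M_\omega$-space. Moreover, if $G$ is not
metrizable, then it has an open subgroup $H$ which is an
$\mathcal{MK}_\omega$-space, and $G$ is homeomorphic to $H\times D$ for a
discrete space $D$.
\end{theo}

The difficult part of the proof in \cite{BZ} consists of two inductive
arguments on sequence trees \cite[Lemmas 2 and 3]{BZ}, which derive first
countability from the diagonalization property $\alpha_7$. They are applied
once to exclude closed copies of the metric fan from $G$, and once more to
show that countably compact subsets of $G$ are first countable.
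Metrizability of these subsets is then reached through the pseudocharacter
and a continuous metric. Banakh and Repov\v s \cite{BR} extended the
dichotomy to rectifiable spaces, again using sequence trees and fans.
Shibakov \cite{Sh} proved a similar dichotomy for countable sequential
groups with analytic topology.

We replace this machinery by one observation: infinitely many terms of a
convergent sequence lie in a set $xN^{-1}N$, where $N$ is a small member of
the network and $x$ is a {\em term} of the sequence (Lemma~\ref{term}).
Since the limit is not mentioned, we can rule out convergence to all points
of $G$ at once, although the network is given only at $e$. This shows that
sequentially compact subsets of $G$ are metrizable (Lemma~\ref{compact}),
and that for non-metrizable $G$ all small members of a closed network are
sequentially compact (Lemma~\ref{small}). These members generate $H$.

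Several ingredients come from earlier work. The computation in
Lemma~\ref{term} occurs, for an auxiliary purpose, inside the proof of
\cite[Lemma 4.2]{BR}. Lemma~\ref{compact} adapts the textbook proof that
sequentially compact metric spaces are totally bounded; related metrization
theorems for precompact sets are in \cite{CO} and \cite{GKL}.
Lemma~\ref{barrier} is the theorem of Nyikos \cite{Ny} on weakly first
countable groups, whose short proof we include. In Lemma~\ref{small} we
multiply divergent sequences by sequences converging to $e$, a device from
\cite{Ba} and \cite[Lemma 4]{BZ}. As in \cite[Lemmas 8 and 10]{Sh}, we treat
all non-compact members of a countable family together and push the $n$-th
sequence of products out of the $n$-th set of an increasing chain. Our
contribution is to show that, thanks to Lemma~\ref{term}, these elementary
arguments suffice for the whole of Theorem~\ref{main}.

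Only two classical metrization theorems are used without proof. A first
countable Hausdorff topological group is metrizable (the Birkhoff--Kakutani
theorem, see \cite{Bi}), and so is a compact Hausdorff space with a
countable network \cite[3.1.19 and 4.2.8]{En}. Here a {\em network} of a
space is a family of subsets such that every open set is the union of a
subfamily.

\section*{On convergent sequences in topological groups}

Throughout, $G$ is a topological group with a countable $\cs^*$-network
$\N$ at $e$. For $A\subset G$ we write $A^k$ for the set of all products of
$k$ elements of $A$. Closed symmetric neighborhoods form a base at $e$, so
we may replace each $N\in\N$ by the closure of $N\cup N^{-1}\cup\{e\}$ and
then add all finite unions. Thus we assume that the members of $\N$ are
closed, symmetric and contain $e$, and that $\N$ is closed under finite
unions.

For each neighborhood $V$ of $e$ fix a list $N_0,N_1,\dots$ (repetitions
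allowed) of the members of $\N$ contained in $V$, and put
$V_n=N_0\cup\dots\cup N_n$. The sets $V_n$ belong to $\N$, increase with
$n$, lie in $V$, and
\begin{equation}\tag{$*$}
\text{every sequence converging to $e$ has a subsequence lying in some $V_n$.}
\end{equation}

\begin{lem}\label{term}
For every convergent sequence $(x_j)_{j\in\omega}$ in $G$ and every
neighborhood $V$ of $e$ there are $i,k\in\omega$ such that $x_j\in
x_iV_k^2$ for infinitely many $j$.
\end{lem}

\begin{proof}
Let $x=\lim x_j$. By $(*)$, the set $J=\{j:x^{-1}x_j\in V_k\}$ is infinite
for some $k$. For all $i,j\in J$ we have
$x_i^{-1}x_j=(x^{-1}x_i)^{-1}(x^{-1}x_j)\in V_k^2$.
\end{proof}

\begin{lem}\label{compact}
Every sequentially compact subspace $K$ of $G$ is compact and metrizable.
\end{lem}

\begin{proof}
For every neighborhood $V$ of $e$ there are $n\in\omega$ and a finite set
$F\subset G$ with $K\subset FV_n^2$. Otherwise we could choose recursively
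points $x_j\in K\setminus\bigcup_{i<j}x_iV_j^2$. Then $x_j\notin x_iV_k^2$
whenever $j>\max\{i,k\}$, so by Lemma~\ref{term} no subsequence of $(x_j)$
would converge.

For each $N\in\N$ for which this is possible, fix a finite set $F_N\subset
G$ with $K\subset F_NN^2$. The countably many sets $K\cap aN^2$, where
$a\in F_N$, form a network of $K$. Indeed, let $x\in K$ and let $V$ be a
neighborhood of $e$. By the first paragraph, $x\in aN^2$ for some $N\subset
V$ and $a\in F_N$. Then $aN^2\subset xN^4\subset xV^4$, and the sets $xV^4$
form a neighborhood base at $x$.

Having a countable network, $K$ is Lindel\"of. It is also countably compact,
so it is compact, and therefore metrizable.
\end{proof}

The next two lemmas require $G$ to be sequential.

\begin{lem}[Nyikos]\label{barrier}
Let $G$ be sequential and let $\mathcal B$ be a countable family of
sequential barriers at $e$. If every neighborhood of $e$ contains a member
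of $\mathcal B$, then $G$ is metrizable.
\end{lem}

\begin{proof}
Passing to finite intersections, we may assume that $\mathcal
B=\{B_n:n\in\omega\}$ with $B_0\supset B_1\supset\cdots$. By the
Birkhoff--Kakutani theorem, it is enough to show that each $B_k$ is a
neighborhood of $e$. Let $A=G\setminus B_k$ and let $A'$ be the set of
limits of convergent sequences with terms in $A$. Since $A\subset A'$ and
$e\notin A'$, we only need to check that $A'$ is closed.

Suppose that $a_n\in A'$ and $a_n\to a$. The set $a_nB_n$ is a sequential
barrier at $a_n$, so $a_nb_n\in A$ for some $b_n\in B_n$. Then $b_n\to e$,
whence $a_nb_n\to a$ and $a\in A'$. As $G$ is sequential, $A'$ is closed.
\end{proof}

\begin{lem}\label{small}
If $G$ is sequential and not metrizable, then there is a neighborhood $U$
of $e$ such that every member of $\N$ contained in $U$ is sequentially
compact.
\end{lem}

\begin{proof}
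By Lemma~\ref{barrier}, some neighborhood $W$ of $e$ contains no sequential
barrier at $e$ of the form $N^5$ with $N\in\N$. Take a neighborhood $V$ of
$e$ with $V^5\subset W$, and let $N_n$ and $V_n$ be the sets associated with
$V$ above. No set $V_n^5$ is a sequential barrier at $e$, so for each $n$
there is a sequence $(y_{n,m})_{m\in\omega}$ in $G\setminus V_n^5$
converging to $e$. By $(*)$ we may assume that it lies in $\bigcup_kV_k$.

Let $I$ be the set of all $n$ such that $N_n$ is not sequentially compact.
For $n\in I$ the set $N_n$, being closed, contains a sequence
$(x_{n,m})_{m\in\omega}$ with no subsequence convergent in $G$. Put
$z_{n,m}=x_{n,m}y_{n,m}$ and call the sequence $(z_{n,m})_{m\in\omega}$ the
{\em $n$-th row}. Then:
\begin{itemize}
\item[(a)] no row has a convergent subsequence, because
$x_{n,m}=z_{n,m}y_{n,m}^{-1}$ and $\lim_m y_{n,m}=e$;
\item[(b)] the $n$-th row lies in $\bigcup_kV_k^2$, and it misses $V_n^4$
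because $x_{n,m}^{-1}\in V_n$ and $x_{n,m}^{-1}z_{n,m}=y_{n,m}\notin V_n^5$.
\end{itemize}

We claim that the set $Z=\{z_{n,m}:n\in I,\ m\in\omega\}\setminus\{e\}$ is
closed. If not, then by sequentiality some sequence of pairwise distinct
points of $Z$ converges in $G$. By Lemma~\ref{term}, infinitely many of its
terms lie in $zV_k^2$ for some $z\in Z$ and $k\in\omega$. By (b) we may
increase $k$ so that $z\in V_k^2$. These terms then lie in $V_k^4$, and
hence, again by (b), in the rows with $n<k$. So infinitely many of them lie
in a single row, contrary to (a).

Thus there is a neighborhood $U\subset V$ of $e$ with $U^2\cap
Z=\emptyset$. Every member of $\N$ contained in $U$ is one of the sets
$N_n$. If $N_n\subset U$ for some $n\in I$, then for all large $m$ we have
$z_{n,m}\in U^2$ and hence $z_{n,m}=e$, contrary to (a).
\end{proof}

\section*{Proof of the Main Result}

\subsection*{Proof of Theorem~\ref{main}}
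A metrizable space is trivially an $\mathcal M_\omega$-space, so assume that
$G$ is not metrizable. Let $U$ be given by Lemma~\ref{small}, and let
$U_0\subset U_1\subset\cdots$ be the members of $\N$ associated with $U$ as
in $(*)$. They are sequentially compact, and hence so are the group products
$K_n=(U_n)^n$, $n\ge1$. By Lemma~\ref{compact}, each $K_n$ is compact and
metrizable. The sets $K_n$ are symmetric, contain $e$, increase with $n$ and
satisfy $K_nK_n\subset K_{2n}$. Therefore $H=\bigcup_{n\ge1}K_n$ is a
subgroup of $G$.

Let $O\subset H$ be such that $O\cap K_n$ is open in $K_n$ for every $n$. We
claim that $O$ is open in $G$. Otherwise some sequence $(x_i)$ in
$G\setminus O$ converges to a point $x\in O$. By $(*)$ there is $n\ge1$ such
that $x\in K_n$ and $x^{-1}x_i\in U_n\subset K_n$ for infinitely many $i$.
The corresponding points $x_i$ lie in $K_{2n}\setminus O$ and converge to
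$x\in O\cap K_{2n}$. This is impossible, since $O\cap K_{2n}$ is open in
$K_{2n}$.

The claim shows that $H$ is an $\mathcal{MK}_\omega$-space and, with $O=H$,
that $H$ is open in $G$. Let $D\subset G$ meet each right coset of $H$ in
exactly one point. The cosets are open, so $D$ is discrete and $(h,d)\mapsto
hd$ is a homeomorphism of $H\times D$ onto $G$. Finally, the topology of
$H\times D$ is inductive with respect to the cover by the closed metrizable
subspaces $K_n\times D$, so $G$ is an $\mathcal M_\omega$-space. \qed

\end{document}
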